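\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\im}{\operatorname{Im}}
\def\pa{\partial}
\def\ra{\rightarrow}
\def\eps{\varepsilon}

\newtheorem{defi}{Definition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{conj}{Conjecture}[section]

\begin{document}

\title{On classical and quantum completeness on the circle:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a closed manifold with a smooth positive density, and let $L^2$ be the corresponding Hilbert space, with $\langle u|v\rangle=\int_X u\bar v$. Consider a differential operator $P$ of degree at most $2$ with smooth coefficients, symmetric on $C^\infty(X)$. Its adjoint $P^\star$ is given by the same expression, in the sense of distributions, on the domain $D(P^\star)=\{u\in L^2 \mid Pu\in L^2\}$. The symbol $p$ of $P$ is the sum of its principal and sub-principal symbols.

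\begin{defi}
The operator $P$ is {\rm quantum complete}, or essentially self-adjoint (ESA), if its closure equals $P^\star$. It is {\rm classically complete} if every integral curve of the Hamiltonian vector field of $p$ extends to all times.
\end{defi}

Colin de Verdi\`ere and Le Bihan \cite{CLB} proposed the

\begin{conj}\label{conj}
These two kinds of completeness are equivalent.
\end{conj}

Their main result \cite[Theorem 4.1]{CLB} establishes it on the circle when the leading coefficient has only zeroes of finite order. The proof localizes to Dirichlet problems and then uses a different tool for each kind of zero: the theory of regular singular points, Malgrange's theorem on irregular singular points, or a Liouville transform followed by the Faris--Lavine theorem.

The purpose of this note is to give a proof which needs none of these. We write $P=d_xL+q$, with $L$ of degree $1$ and $q$ a function, and we look at the probability current near the zeroes of the leading coefficient. In the complete case the current tends to $0$ there. In the incomplete case an explicit function has a current which jumps. We obtain:
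\begin{enumerate}
\item The main theorem of \cite{CLB} with no assumption on the zeroes, that is, Conjecture \ref{conj} in dimension one (Section \ref{sec:circle}).
\item The theorem of \cite{CLB} on Lorentzian tori, under a weaker hypothesis and without the normal forms of Sternberg and Takens (Section \ref{sec:lor}, which is independent of Section \ref{sec:circle}).
\end{enumerate}

Let us indicate what comes from earlier work. Taira \cite{T1} treats operators of real principal type on the circle, which here means simple zeroes, by microlocal methods. In \cite{T2} he gives four proofs that $-d_x\sin x\,d_x$ is not ESA, one of them by integration by parts. For the real operators $d_xa\,d_x+c$, Falbel \cite{Fa} uses Weyl's alternative and the continuity of $au'$ across the zeroes of $a$. The closest argument to Section \ref{ss:esa} is that of Robinson and Sikora \cite[Lemma 2.1]{RoS}, for $d_xa\,d_x$ with $a>0$ on a half-line: they show that $au'=O(x^{1/2})$ and deduce that the boundary term vanishes. Quasi-derivatives, Green's formula and the logarithmic test function are classical in Sturm--Liouville theory. The phase $e^{i\int b/a}$ appears in \cite{CLB}, as a factor of an exact eigenfunction, and Section \ref{ss:classical} follows the computation made there. What we add is the choice of a quasi-derivative $L$ which absorbs the first order term, and the remark that this phase, taken alone, already contradicts ESA.

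\section{A general fact on ESA operators}

The only operator theory we use is the basic criterion (\cite{RS}, Theorem VIII.3 and its corollary, applied to $P/\mu$).

\begin{theo}\label{theo:basic}
Let $P$ be a densely defined symmetric operator and let $\mu>0$. If both spaces $\ker(P^\star\pm i\mu)$ are trivial, then $P$ is ESA. If $P$ is ESA, then $P^\star$ is symmetric, so $\langle P^\star u|u\rangle$ is real for all $u\in D(P^\star)$.
\end{theo}

\section{Sturm--Liouville operators on the circle}\label{sec:circle}

\subsection{Main result}

We take a coordinate in which the density is a constant multiple of $|dx|$ on $S^1=\R/\Z$. With $d_x=d/dx$, the symmetric operators of degree at most $2$ and their symbols are
\[ P=d_x\,a\,d_x-ib\,d_x-\tfrac i2 b'+c,\qquad p=-a(x)\xi^2+b(x)\xi , \]
where $a,b,c$ are arbitrary smooth real functions on $S^1$. We call {\it edge} an end point of a connected component of $\{a\neq0\}$. If the zeroes of $a$ have finite order, the edges are exactly these zeroes.

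\begin{theo}\label{theo:main}
The following properties are equivalent:
\begin{enumerate}
\item[(i)] $P$ is ESA;
\item[(ii)] the Hamiltonian flow of $p$ is complete;
\item[(iii)] this flow is complete on $p^{-1}(0)$;
\item[(iv)] $a'$ and $b$ vanish at every edge.
\end{enumerate}
\end{theo}

We compare each property with (iv). Put $N=\{a=a'=b=0\}$.

{\it If (iv) holds}, every point $x$ satisfies one of the conditions
\begin{equation}\label{equ:three}
a(x)\ne0,\qquad x\in N,\qquad a\equiv0\text{ near }x\text{ and }b(x)\neq0 .
\end{equation}
Indeed, a zero near which $a$ is not identically $0$ lies in the closure of the set of edges, hence in $N$.

{\it If (iv) fails}, we place the origin at an edge where it fails, and we orient the circle so that $a\neq0$ for small $x>0$. There are then two cases:
\[ \text{(A)}\quad b(0)\neq0,\qquad\qquad \text{(B)}\quad b(0)=0,\ a'(0)\neq0 . \]

\subsection{Classical completeness}\label{ss:classical}

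Hamilton's equations are
\[ \dot x=b-2a\xi,\qquad \dot\xi=a'\xi^2-b'\xi . \]
Since (ii) implies (iii), two implications remain.

\medskip\noindent{\it Proof of (iii)$\Rightarrow$(iv).--}
Suppose that (iv) fails. In case (A), the equations $\dot x=-b(x)$, $\xi=b(x)/a(x)$ define, for small $x>0$, an integral curve in $p^{-1}(0)$. It reaches $x=0$ after a finite time, positive or negative, and there $|\xi|\ra\infty$. In case (B), the fibre $x=0$ is invariant and lies in $p^{-1}(0)$. On it $\dot\xi=a'(0)\xi^2-b'(0)\xi$, and this equation has solutions which blow up in finite time. \hfill$\square$

\medskip\noindent{\it Proof of (iv)$\Rightarrow$(ii).--}
Take an integral curve defined on $[0,T[$ with $T<\infty$; negative times are handled in the same way. It is enough to bound $\xi$ as $t\ra T$. If $E$ is the constant value of $p$ on the curve, then $\dot x^2=b^2-4Ea$. So $\dot x$ is bounded and $x(t)$ has a limit $x_*$, to which we apply (\ref{equ:three}).

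If $a(x_*)\ne0$, then $\xi=(b-\dot x)/2a$ is bounded. If $x_*\in N$, then $|\dot x|\le C|x-x_*|$, and Gronwall's lemma gives $x(t)\equiv x_*$ near $T$. In this case, and also in the third one, $a'(x(t))=0$ for $t$ near $T$. Thus $\dot\xi=-b'(x)\xi$ and $\xi$ is bounded. \hfill$\square$

\subsection{The quasi-derivative and the current}

Set $q=c+\frac i2b'$ and, for any distribution $u$,
\begin{equation}\label{equ:L}
Lu=au'-ibu=(au)'-(a'+ib)u .
\end{equation}
Then $Pu=(Lu)'+qu$. Therefore
\begin{equation}\label{equ:dom}
D(P^\star)=\{u\in L^2\mid Lu\in H^1(S^1)\}.
\end{equation}
On an open set where $u$ is smooth, we define its {\it current}
\begin{equation}\label{equ:J}
J_u=2a\im(\bar uu')-b|u|^2=2\im(\bar u\,Lu)+b|u|^2 .
\end{equation}
Differentiating the first expression gives Green's formula
\begin{equation}\label{equ:green}
J_u'=2\im(\bar u\,Pu).
\end{equation}

\subsection{Edges where $a'$ or $b$ does not vanish}

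{\it Proof of (i)$\Rightarrow$(iv).--}
Suppose that (iv) fails. It suffices to find, near $0$, a function $w\in L^2$, smooth for $x\neq0$, such that $Lw\in H^1$ and the limits $J_w(0^+)$ and $J_w(0^-)$ exist and differ. Indeed, let $u=\chi w$, where $\chi$ is a smooth cut-off with small support, equal to $1$ near $0$. Then $u\in D(P^\star)$ by (\ref{equ:dom}). Integrating (\ref{equ:green}) over $S^1\setminus\{0\}$ gives
\[ 2\im\langle P^\star u|u\rangle=J_w(0^-)-J_w(0^+)\neq0 , \]
so $P$ is not ESA by Theorem \ref{theo:basic}.

\smallskip
{\it Case (A).} Let $S$ be a real primitive of $b/a$ for small $x>0$, and take
\[ w={\bf 1}_{x>0}\,e^{iS}. \]
The function $aw$ is continuous at $0$, and for $x\neq0$ its derivative is the bounded function $(a'+ib)w$. So (\ref{equ:L}) gives $Lw=0$ as a distribution near $0$. By (\ref{equ:J}), $J_w=b\,{\bf 1}_{x>0}$, whose jump is $b(0)\neq0$.

\smallskip
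{\it Case (B).} Take
\[ w={\bf 1}_{x>0}+i\log|x| . \]
As $a(0)=0$, we have $Lw=ia/x-ibw$ as a distribution. The function $a/x$ is smooth. Since $b(0)=0$, the function $bw$ is continuous, with derivative $b'w+ib/x\in L^2$. So $Lw\in H^1$. By (\ref{equ:J}), $J_w=2(a/x){\bf 1}_{x>0}-b|w|^2$. The last term tends to $0$ at the origin, so the jump is $2a'(0)\neq0$. \hfill$\square$

\subsection{The case where $a'$ and $b$ vanish at all edges}\label{ss:esa}

{\it Proof of (iv)$\Rightarrow$(i).--}
Let $\lambda=\pm i\mu$ with $\mu>\sup|q|$, and let $u\in L^2$ satisfy $Pu=\lambda u$. By Theorem \ref{theo:basic}, we have to show that $u=0$. The function $F=Lu$ is in $H^1$ by (\ref{equ:dom}), hence continuous.

\smallskip
{\it First step: $F$ vanishes on $N$.} Put the origin at a point of $N$, so that $a=O(x^2)$ and $a'+ib=O(|x|)$. Choose $\phi\in C_c^\infty(]-1,1[)$ of integral $1$, and set $\phi_\eps(x)=\eps^{-1}\phi(x/\eps)$. By (\ref{equ:L}),
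\[ \int F\phi_\eps=-\int_{-\eps}^{\eps}u\,\big(a\phi_\eps'+(a'+ib)\phi_\eps\big). \]
The factor of $u$ is bounded independently of $\eps$. Letting $\eps\ra0$ we get $F(0)=0$. By the Cauchy--Schwarz inequality, $|F(x)|\le\|F'\|_{L^2}|x|^{1/2}$.

\smallskip
{\it Second step: $u$ vanishes outside $N$.} Let $I$ be a component of $S^1\setminus N$. By (\ref{equ:three}), near each point of $I$ the equation $Pu=\lambda u$ is a non-singular linear differential equation, of order $2$ or $1$. So $u$ is smooth on $I$, and (\ref{equ:green}) reads
\[ J_u'=\pm2\mu|u|^2 . \]
If $N$ is empty, integration over $I=S^1$ gives $u=0$. Otherwise $I$ is an interval with both ends in $N$. Near one of them, taken as the origin, (\ref{equ:J}) and the first step give
\[ |J_u|\le C\big(|x|^{1/2}|u|+|x|\,|u|^2\big). \]
Since $|u|^2$ is integrable and $1/|x|$ is not, $|x|\,|u(x)|^2$ tends to $0$ along some sequence of points of $I$ converging to this end. Thus $J_u\ra0$ along a sequence at each end of $I$, and $\int_I|u|^2=0$.

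\smallskip
If $N$ is finite, as in \cite{CLB}, we are done. In general, $u$ vanishes outside $N$ while $a$, $a'$ and $b$ vanish on $N$. So $Lu=0$ by (\ref{equ:L}), hence $\lambda u=qu$, and $u=0$ because $|\lambda|>\sup|q|$. \hfill$\square$

\medskip
This completes the proof of Theorem \ref{theo:main}.

\section{Lorentzian Laplacians on tori}\label{sec:lor}

\subsection{The result}

Let $g$ be a smooth Lorentzian metric on the $2$-torus $X$, with area density $dv$ and Laplacian $\Box_g$. Let $\gamma$ be a closed null leaf, that is, a simple closed null curve. Near $\gamma$ there are two null foliations, one transverse to $\gamma$ and one containing it. We choose coordinates $(x,y)\in\R/\Z\,\times\,]-\delta,\delta[$ in which $\gamma=\{y=0\}$ and the transverse leaves are the lines $x={\rm const}$. The other leaves are graphs $t\mapsto(t,\phi_t(y))$ with $\phi_0(y)=y$. The {\it Poincar\'e map} is the increasing germ $\Pi=\phi_1$, which fixes $0$.

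\begin{theo}\label{theo:lor}
1) If $g$ has a closed null leaf whose Poincar\'e map is not the germ of the identity, then $g$ has incomplete null geodesics and $\Box_g$ is not ESA.

2) If $g=e^\psi g_0$ with $\psi$ smooth and $g_0$ flat, then $\Box_g$ is ESA.
\end{theo}

In \cite[Theorem 5.1]{CLB}, part 1 is proved when $\Pi-{\rm Id}$ vanishes to finite order. The incompleteness is due to Carri\`ere and Rozoy \cite{CR}. To our recollection, so is the comparison of affine length with area used below, and we claim no novelty for it. Part 2 is included for completeness and follows \cite{CLB}.

\subsection{Proof of Theorem \ref{theo:lor}, part 1}

{\it First step: a strip of null leaves.} After changing the signs of $x$ and $y$ if necessary, there is an arbitrarily small $y_0$ with $0<\Pi(y_0)<y_0$. Let $I=\,]\Pi(y_0),y_0[$. The intervals $\Pi^n(I)$, $n\ge0$, are disjoint and contained in $]0,y_0[$. Hence their lengths tend to $0$, and
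\[ (t,s)\mapsto(t \bmod 1,\ \phi_t(s)) \]
is a diffeomorphism from $]0,\infty[\,\times I$ onto an open subset $U$ of $X$. Both families of coordinate lines are null. Replacing $g$ by $-g$ if necessary, we have on $U$
\[ g=2\Omega\,dt\,ds,\qquad dv=\Omega\,|dt\,ds|,\qquad \Box_g=2\Omega^{-1}\pa_t\pa_s, \]
with $\Omega>0$ smooth.

\smallskip
{\it Second step: incompleteness.} The lines $s={\rm const}$ are null geodesics with affine parameter $\int\Omega\,dt$. As $U$ has finite area, $\int_0^\infty\Omega(t,s)\,dt<\infty$ for almost every $s$. Such a geodesic makes infinitely many turns around the annulus in a finite affine time, so it cannot be extended.

\smallskip
{\it Third step: a test function.} Take $f(s)=e^{is}f_0(s)$, with $f_0\in C_c^\infty(I)$ real and non-zero. Let $\chi(t)$ be smooth and real, equal to $0$ near $t=0$ and to $1$ for $t\ge1$. Set
\[ u=\chi(t)f(s),\qquad h=2\Omega^{-1}\chi'(t)f'(s)\qquad\text{on }U, \]
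and $u=h=0$ elsewhere. Both functions are bounded. For $\varphi\in C^\infty(X)$ and an integer $n\ge1$, integration by parts in $t$ and then in $s$ gives
\[ \int_{U\cap\{t<n\}}u\,\Box_g\varphi\,dv=\int_X h\varphi\,dv+2\int_I f(s)\,\frac{d}{ds}\big[\varphi(0,\Pi^n(s))\big]\,ds , \]
where $\varphi$ is written in the coordinates $(x,y)$ in the last term. That term is at most a constant times the length of $\Pi^n(I)$, so it tends to $0$. Hence $\Box_gu=h$ in the sense of distributions on $X$, and $u\in D(\Box_g^\star)$. Finally
\[ \langle\Box_g^\star u|u\rangle=2\int_0^\infty\chi'\chi\,dt\int_If'\bar f\,ds=i\int_If_0^2\,ds \]
is not real, and Theorem \ref{theo:basic} shows that $\Box_g$ is not ESA. \hfill$\square$

\subsection{Proof of Theorem \ref{theo:lor}, part 2}

A compact flat Lorentzian manifold is geodesically complete \cite{Ca}. So $(X,g_0)$ is a quotient of the Minkowski plane by orientation preserving isometries without fixed points, and such isometries are translations. Thus $\Box_{g_0}$ has constant coefficients on $\R^2/\Z^2$. In dimension two, $\Box_g=e^{-\psi}\Box_{g_0}$, and the two $L^2$ norms are equivalent. If $u$ and $\Box_gu$ are in $L^2$, the partial sums $u_n$ of the Fourier series of $u$ therefore satisfy $u_n\ra u$ and $\Box_gu_n\ra\Box_gu$ in $L^2$. \hfill$\square$

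\section{Further questions}

Two natural cases of Conjecture \ref{conj} are not reached by these arguments.
\begin{enumerate}
\item Lorentzian tori without closed null leaves which are not smoothly conformal to a flat torus.
\item Higher dimensions, where we know no substitute for the description (\ref{equ:dom}) of the domain of $P^\star$.
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{Ca} Y. Carri\`ere, {\it Autour de la conjecture de L. Markus sur les vari\'et\'es affines}, Invent. Math. 95 (1989), 615--628.

\bibitem{CR} Y. Carri\`ere and L. Rozoy, {\it Compl\'etude des m\'etriques lorentziennes de $T^2$ et diff\'eomorphismes du cercle}, Bol. Soc. Brasil. Mat. 25 (1994), 223--235.

\bibitem{CLB} Y. Colin de Verdi\`ere and C. Le Bihan, {\it On essential-selfadjointness of differential operators on closed manifolds}, Ann. Fac. Sci. Toulouse Math. (6) 31 (2022), 1287--1302. Theorem numbers refer to arXiv:2004.06937.

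\bibitem{Fa} E. Falbel, {\it Self-adjoint extensions of singular Sturm-Liouville operators on graphs and Weyl's law}, arXiv:2510.18922.

\bibitem{RS} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics I: Functional Analysis}, Academic Press.

\bibitem{RoS} D. W. Robinson and A. Sikora, {\it Degenerate elliptic operators in one dimension}, arXiv:0909.0567.

\bibitem{T1} K. Taira, {\it Equivalence of classical and quantum completeness for real principal type operators on the circle}, arXiv:2004.07547.

\bibitem{T2} K. Taira, {\it Limit circle problem for a Fuchsian differential operator on a torus}, RIMS K\^oky\^uroku 2195.

\end{thebibliography}

\end{document}
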